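# Strict physicality and point defects for singular constrained energies in three and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauman and Phillips proved that in two dimensions, minimizers of a quadratic elastic energy with a singular potential are regular and never touch the boundary of the constraint set. We treat higher dimensions. If $n\le4$, or if the leading coefficients are constant, the singular set is $\mathcal H^{n-2}$-null. For constant leading coefficients it is empty when the ellipticity ratio is below $(n/(n-2))^2$, however slowly the potential blows up. This gives strict physicality in the three-dimensional Ball–Majumdar model for an explicit range of elastic constants. We also show that the unrestricted statement is false in three dimensions, both for constant coefficients and for the Ball–Majumdar model itself.

## 1. Introduction

### Setting

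Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded and open, and let $K\subset\mathbb R^q$ be bounded, open and convex. We study

$$J[u]=\int_\Omega A(u)Du\cdot Du+B(u)\cdot Du+f(u)\,dx$$

under the hypotheses of [BP2]:

- $A,B\in C^2(\overline K)$, $A(v)$ is symmetric, and $A(v)P\cdot P\ge\lambda|P|^2$ with $\lambda>0$.
- $f\in C^2(K)$, $D^2f\ge-mI$, $f\to\infty$ at $\partial K$, and $f=\infty$ outside $K$.

A *minimizer* is a map $u\in H^1(\Omega;\overline K)$ of finite energy that minimizes $J$ for its own boundary values. Its *singular set* $\Sigma\subset\Omega$ is the complement of the largest open set on which $u$ is continuous with values in $K$. Off $\Sigma$, the map $u$ solves the Euler–Lagrange system and is $C^{2,\delta}$ for all $\delta<1$ by standard theory [G, Ch. III, VI].

In the Landau–de Gennes model, $n=3$ and $K=\mathcal M$ is the set of symmetric traceless $3\times3$ matrices $Q$ with eigenvalues in $(-\frac13,\frac23)$. The elastic density is $\sum_{i=1}^5L_iI_i$, where

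$$I_1=|DQ|^2,\quad I_2=|\operatorname{div}Q|^2,\quad I_3=\partial_jQ_{ik}\partial_kQ_{ij},\quad I_4=Q_{\alpha\beta}\,\partial_\alpha Q\cdot\partial_\beta Q,\quad I_5=\epsilon_{ljk}Q_{li}\partial_jQ_{ki}.$$

Put $L_1'=\min(L_1-\frac13L_4,\ L_1+\frac23L_4)$. We assume the coercivity conditions of [BP2]:

$$L_1'+\tfrac53L_2+\tfrac16L_3>0,\qquad L_1'-\tfrac12L_3>0,\qquad L_1'+L_3>0.\tag{1.1}$$

The Ball–Majumdar potential [BM] satisfies our hypotheses on $f$ and blows up only logarithmically.

### Previous results

- For $n=2$, Bauman and Phillips [BP2], building on [BP1], proved $\Sigma=\emptyset$.
- For the one-constant density $L_1|DQ|^2$, separation from $\partial\mathcal M$ follows from the maximum principle [BM, BP1].
- Evans, Kneuss and Tran [EKT] proved, for convex $f$ and every $n$, that $\Sigma$ is Lebesgue-null. For elastic densities depending only on $Du$, and under additional hypotheses on $f$, they obtained $\dim\Sigma\le n-2$.
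- Geng and Tong [GT] treated $|DQ|^2+a|\operatorname{div}Q|^2$ in three dimensions with convex $f$. They excluded contact with $\partial\mathcal M$ in a given $V\Subset\Omega$ when $|a|$ is below a non-explicit threshold depending on $V$. They also excluded it when $f$ blows up like a sufficiently large inverse power of the distance, which does not cover the Ball–Majumdar potential. They proved boundary continuity off an $\mathcal H^1$-null set.

Contact sets of the associated gradient flow are studied in [LLX] and [CS].

### New results

**Theorem 1.** *Suppose that $n\le4$ or that $A$ is constant. Then every minimizer satisfies $\mathcal H^{n-2}(\Sigma)=0$.*

For $n=2$ this says $\Sigma=\emptyset$, the regularity theorem of [BP2].

For a constant tensor $A_0$, let the *ellipticity ratio* $\kappa(A_0)$ be the infimum of those $\Lambda$ for which there are positive definite quadratic forms $a$ on $\mathbb R^n$ and $c$ on $\mathbb R^q$ with

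$$a(\xi)c(y)\le A_0(y\otimes\xi)\cdot(y\otimes\xi)\le\Lambda\,a(\xi)c(y)\qquad\text{for all }\xi,y.$$

Write $\|A'\|=\sup|D_vA|$.

**Theorem 2.** *Let $n\ge3$, and suppose $\kappa(A(v))<\big(\frac n{n-2}\big)^2$ for all $v\in\partial K$. Let $u$ be a minimizer.*

*(a) If $A$ is constant, then $\Sigma=\emptyset$.*

*(b) If $n\le4$, then $\Sigma$ contains only points of essential discontinuity of $u$. It is empty if $\|A'\|\operatorname{diam}K\le\varepsilon_0$, where $\varepsilon_0>0$ depends only on $n,q,\lambda$ and an upper bound for $|A|$.*

*(c) Let $n=3$, let $A$ be constant, let $\Omega$ be smooth, and let $u=u_0$ on $\partial\Omega$ with $u_0\in C^\infty(\overline\Omega;K)$. Then $u\in C(\overline\Omega)$ and $\operatorname{dist}(u(\overline\Omega),\partial K)>0$. The continuity on $\overline\Omega$ needs no condition on $\kappa$.*

**Corollary 3.** *In the three-dimensional Landau–de Gennes model, with any $L_5$ and any $f$ as above, suppose*

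$$-\tfrac43L_1'<L_2+L_3<12L_1'.\tag{1.2}$$

*Then $\Sigma=\emptyset$ in each of the following cases:*

1. *$L_4=0$. Here Theorem 2(c) also applies.*
2. *$|L_4|$ is smaller than a positive constant depending only on $L_1,L_2,L_3$.*
3. *$L_2+L_3=0$ and $-L_1<L_4<2L_1$.*

The next two theorems show that the restrictions on $\kappa$ and on $L_4$ cannot simply be dropped. Write $r=|x|$ and $\omega=x/|x|$.

**Theorem 4.** *For $n=3$ and $q=15$ there are a constant $A$, a set $K$ and a smooth convex $f$ such that, with $B=0$, the unique minimizer in $B_1$ for some smooth $K$-valued boundary data is Lipschitz and has $u(0)\in\partial K$.*

**Theorem 5.** *Let $N$ be sufficiently large and*

$$(L_1,L_2,L_3,L_4,L_5)=(3+N/3,\,-1,\,-2,\,N,\,0).$$

*These constants satisfy (1.1) and (1.2). Let $f$ be the Ball–Majumdar potential, or any potential on $\mathcal M$ as above. For each $s<1$ close enough to $1$ there is $R_0>0$ with the following property. If $R<R_0$, every minimizer $Q$ in $B_R$ with boundary values $s(\omega\otimes\omega-I/3)$ has a point $x_0\in B_R$ at which*

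$$Q(x_0+\rho\,\cdot)\to\omega\otimes\omega-I/3\quad\text{in }L^2_{\rm loc}(\mathbb R^3)\text{ as }\rho\to0.$$

*In particular, $Q$ is discontinuous at $x_0$, and its least eigenvalue has essential infimum $-\frac13$ on every neighbourhood of $x_0$.*

We do not claim that the threshold in Theorem 2 is sharp. We do not decide whether $\Sigma=\emptyset$ in the Landau–de Gennes model with $L_4=0$ outside (1.2), and we do not treat nonconstant $A$ for $n\ge5$.

Several ideas come from earlier work. The difference-quotient variation is from [EKT]. Bounding $f(u)$ by testing with second derivatives is from [BP2]. Positivity with a fundamental solution as weight is a method of Maz'ya; see [LM]. Theorem 4 uses equivariant homogeneous maps in the spirit of [SY]. Theorem 5 extends Lin's null-Lagrangian argument [L] and uses a decay argument in the spirit of [Si].

## 2. Preliminaries

Let $(w)_{y,r}$, or $(w)_r$, denote the mean of $w$ over $B_r(y)$. Choose a constant so that the convex function $g=f+\frac m2|v|^2+\text{const}$ is nonnegative, and put

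$$p=g(u)\in L^1(\Omega).$$

Let $v\in u+H^1_0$ have values in $\overline K$. Compare $u$ with $u+\tau(v-u)$, use the convexity of $g$, let $\tau\downarrow0$, and integrate the $B$-term by parts. This gives

$$\int 2A(u)Du\cdot D(v-u)+b\cdot(v-u)+g(v)-g(u)\ge0,\tag{2.1}$$

where $b=D_vA(u)Du\cdot Du+b_0$ and $|b_0|\le C(1+|Du|)$.

If $a\in K$ and $\operatorname{dist}(a,\partial K)\ge\delta$, the supporting-plane inequality for $g$ at $v$, evaluated on $\partial B_{\delta/2}(a)$, gives

$$Dg(v)\cdot(v-a)\ge\tfrac\delta2|Dg(v)|-C_\delta\qquad(v\in K).\tag{2.2}$$

Let $\nabla^h$ be the difference quotient in a coordinate direction $e$, and let $\zeta$ be a cutoff. Put $w=\nabla^hu$ and $\varphi=\nabla^{-h}(\zeta^2w)$. For small $\tau>0$, $(u+\tau\varphi)(x)$ is a convex combination of $u(x)$ and $u(x\pm he)$. Hence $g(u+\tau\varphi)\le p+\tau\nabla^{-h}(\zeta^2\nabla^hp)$, and the last term has integral zero. By (2.1),

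$$\int\nabla^h\big(2A(u)Du\big)\cdot D(\zeta^2w)\le\int b\cdot\nabla^{-h}(\zeta^2w).\tag{2.3}$$

**Lemma 2.1.** *There are $s\in(1,2]$ and $C$, depending on $f$ only through an upper bound for $m$, such that for $B_R\subset\Omega$ with $R\le1$,*

$$\int_{B_{R/2}}|Du|^2\le\frac C{R^2}\int_{B_R}|u-(u)_R|^2+CR^n,\qquad \big(|Du|^{2s}\big)_{R/2}^{1/s}\le C\big(1+|Du|^2\big)_R.$$

*Proof.* For $R/2\le\rho<\rho'\le R$, take a cutoff $\eta$ between $B_\rho$ and $B_{\rho'}$. Put $a=\int\eta u/\int\eta$ and $v=u+\eta(a-u)$. Convexity and Jensen's inequality give $\int g(v)\le\int g(u)$. Minimality then gives

$$\int_{B_\rho}|Du|^2\le C\int_{B_{\rho'}\setminus B_\rho}|Du|^2+\frac C{(\rho'-\rho)^2}\int_{B_R}|u-(u)_R|^2+CR^n.$$

Hole filling and the usual iteration lemma give the first estimate. The Sobolev–Poincaré inequality and Gehring's lemma give the second [G, Ch. V]. ∎

Let $\Omega_M$ be the open set of points having a neighbourhood in which all balls satisfy

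$$\int_{B_r(y)}|Du|^2\le Cr^{n-2+2\alpha}\tag{2.4}$$

for some $C$ and some $\alpha\in(0,1)$. Near such a point $u$ is $C^{0,\alpha}$.

**Lemma 2.2.** *Let $n\le4$. If $\liminf_{r\to0}r^{2-n}\int_{B_r(x)}|Du|^2=0$, then $x\in\Omega_M$. Consequently $\mathcal H^{n-2}(\Omega\setminus\Omega_M)=0$, and $\Omega_M$ contains every point of continuity of $u$. If $\|A'\|\operatorname{diam}K\le\varepsilon_0$, then $\Omega_M=\Omega$.*

*Proof.* For $n=2$, Lemma 2.1 and Hölder's inequality give $\Omega_M=\Omega$.

Let $n=3$ or $4$. Fix $B_R\subset\Omega$, centred at $0$ say, and put $A_0=A((u)_R)$ and $\phi(\rho)=\int_{B_\rho}(1+|Du|^2)$. Let $v$ minimize $\int_{B_{R/2}}A_0Dv\cdot Dv+g(v)$ with the boundary values of $u$.

Inequality (2.3) for $v$ gives $\int|D(\zeta Dv)|^2\le C\int|D\zeta|^2|Dv|^2$. By Hardy's inequality,

$$\int_{B_\rho}\frac{|Dv|^2}{|x|^2}\le C\int_{B_{2\rho}\setminus B_\rho}\frac{|Dv|^2}{|x|^2}\qquad(\rho\le R/4).$$

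Hole filling yields $\beta\in(0,1]$ such that $\int_{B_\rho}|Dv|^2\le C(\rho/R)^{2+\beta}\int_{B_{R/2}}|Dv|^2$.

Add the variational inequalities for $u$ and $v$. The $g$-terms cancel, and the Young and Poincaré inequalities give

$$\int_{B_{R/2}}|D(u-v)|^2\le C_0\int_{B_{R/2}}\Big(\|A'\|^2|u-(u)_R|^2+\|A'\||u-v|\Big)|Du|^2+CR^2\phi(R).$$

Write the right side as $\gamma\,\phi(R)$, and put $\psi(R)=R^{2-n}\phi(R)$. Since $\gamma\le C$, the means over $B_{R/2}$ of $|u-v|^2$ and $|u-(u)_R|^2$ are at most $C\psi(R)$. Both functions are bounded, so Hölder's inequality and Lemma 2.1 give

$$\gamma\le C\psi(R)^{1-1/s}+CR^2.$$

If $\|A'\|\operatorname{diam}K\le\varepsilon_0\le1$, we also have $\gamma\le2C_0\varepsilon_0+CR^2$.

For $\theta\le1/4$ we have shown

$$\psi(\theta R)\le C_1\theta^{2-n}(\theta^{2+\beta}+\gamma)\psi(R).$$

Here $C_0,C_1,\beta$ depend only on $n,q,\lambda$ and a bound for $|A|$. Since $n\le4$, we can fix $\theta$ with $C_1\theta^{4-n+\beta}\le\frac14$. Then $\psi(\theta R)\le\frac12\psi(R)$ whenever $\gamma\le\theta^{2+\beta}$. Under either hypothesis of the lemma, this can be iterated from a small radius at all nearby centres, which gives (2.4).

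The measure statement follows from the density theorem for $L^1$ functions [G, Ch. IV]. The statement on points of continuity follows from Lemma 2.1. ∎

In the rest of Sections 2–4, put $\Omega_0=\Omega$ if $A$ is constant, and $\Omega_0=\Omega_M$ otherwise.

We use Morrey's inequality [Mo, Lemma 5.4.1]: if $\mathcal V\ge0$ satisfies (2.4) in place of $|Du|^2$, then

$$\int\mathcal V z^2\le Cr^{2\alpha}\int|Dz|^2\qquad\text{for } z\in H^1_0(B_r).\tag{2.5}$$

**Lemma 2.3.** *In $\Omega_0$ we have $u\in H^2_{\rm loc}\cap W^{1,4}_{\rm loc}$ and $Dg(u)=\operatorname{div}(2A(u)Du)-b\in L^2_{\rm loc}$. Moreover, in the sense of distributions,*

$$\Delta p\ge Dg(u)\cdot\Delta u.\tag{2.6}$$

*Proof.* In (2.3), move $\nabla^{-h}$ onto the quadratic part of $b$, and bound the $b_0$-term by $\|b_0\|_2\|D(\zeta^2w)\|_2$. With $\mathcal V=|Du|^2+|Du(\cdot+he)|^2$, Young's inequality gives

$$\int|D(\zeta w)|^2\le C\int\mathcal V|\zeta w|^2+C(\zeta,u).$$

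If $A$ is constant, the first term on the right is absent. Otherwise (2.5) absorbs it when $\zeta$ has small support. Thus $u\in H^2_{\rm loc}$. Since $u$ is bounded, the Gagliardo–Nirenberg inequality gives $Du\in L^4_{\rm loc}$.

So $\mathcal E=\operatorname{div}(2A(u)Du)-b$ is in $L^2_{\rm loc}$. For $a\in K$ and a cutoff $0\le\eta\le1$, take $v=u+\eta(a-u)$ in (2.1). This gives $\int\eta\,[g(a)-g(u)-\mathcal E\cdot(a-u)]\ge0$. Hence $\mathcal E$ is a.e. a subgradient of $g$ at $u$, that is, $\mathcal E=Dg(u)$.

Finally, convexity gives $\nabla^{-h}\nabla^hp\ge Dg(u)\cdot\nabla^{-h}\nabla^hu$. Let $h\to0$ and sum over the directions. ∎

For $x_0\in\Omega_0$, put $A_0=A(u(x_0))$, or $A_0=A$ in the constant case, and let $Lz=\operatorname{div}(2A_0Dz)$. Lemma 2.3 gives

$$Dg(u)=Lu+\mathcal R,\qquad|\mathcal R|\le C(1+|Du|)+C\|A'\|\big(|u-u(x_0)||D^2u|+|Du|^2\big).\tag{2.7}$$

**Lemma 2.4.** *Let $x_0\in\Omega_0$. If $(p)_{x_0,r}$ stays bounded and $r^{2-n}\int_{B_r(x_0)}|Du|^2\to0$ as $r\to0$, then $x_0\notin\Sigma$.*

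*Proof.* By Jensen's inequality, $\operatorname{dist}((u)_{x_0,r},\partial K)\ge3\delta$ for some $\delta>0$ and all small $r$. This suffices if $u$ is continuous near $x_0$, so we may assume that $A$ is constant.

Put $E(y,r)=r+r^{2-n}\int_{B_r(y)}|Du|^2$. We claim that there are $\theta,\varepsilon>0$ such that

$$\operatorname{dist}((u)_{y,r},\partial K)\ge\delta\ \text{ and }\ E(y,r)\le\varepsilon\quad\Longrightarrow\quad E(y,\theta r)\le\tfrac14E(y,r).$$

Test $Lu=Dg(u)+b$ with $\eta(u-(u)_{y,r})$, where $\eta$ is a cutoff between $B_{r/2}(y)$ and $B_r(y)$. By (2.2) and Poincaré's inequality, $r^{2-n}\int_{B_{r/2}(y)}|Lu|\le C_\delta E$, where $E=E(y,r)$. So $z=(u(y+r\,\cdot)-(u)_{y,r})/\sqrt E$ satisfies

$$\|Dz\|_{L^2(B_1)}\le1,\qquad\|Lz\|_{L^1(B_{1/2})}\le C_\delta\sqrt E.$$

Along any sequence with $E\to0$, a subsequence of these maps converges in $L^2$ to a solution of $Lz=0$ in $B_{1/2}$, and this solution has $|Dz|\le C$ in $B_{1/4}$. Lemma 2.1 then gives $\limsup E(y,\theta r)/E(y,r)\le C\theta^2+\theta$. The claim follows for small $\theta$.

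Now take $r$ small and $y$ close to $x_0$, and iterate the claim. At step $k$ the mean of $u$ moves by at most $C2^{-k}E(y,r)^{1/2}$, so it stays at distance at least $\delta$ from $\partial K$. Hence $u$ is Hölder continuous and $K$-valued near $x_0$. ∎

## 3. Proof of Theorem 1

By Lemma 2.2 it suffices to work in $\Omega_0$. Put $e(x,r)=\big(|Du-(Du)_{x,r}|^2\big)_{x,r}$.

**Step 1.** *For $\mathcal H^{n-2}$-a.e. $x\in\Omega_0$, and for small $r_0$,*

$$\int_0^{r_0}e(x,r)\,\frac{dr}r<\infty.\tag{3.1}$$

Suppose not. The exceptional set is Borel, so Frostman's lemma gives a nonzero measure $\nu$, carried by a compact subset of it, with $\nu(B_R)\le R^{n-2}$ for all balls. The measure $r\,dr\,d\nu(x)$ gives mass at most $R^n$ to $B_R\times(0,R)$. Carleson's embedding theorem [St, Ch. II] therefore gives

$$\iint(G)_{x,r}^t\,r\,dr\,d\nu\le C\int G^t\qquad(G\ge0,\ t>1).$$

Take $t=(n+2)/n$, and let $G$ be $|D^2u|^{2/t}$ restricted to a small neighbourhood of $\operatorname{supp}\nu$. The Sobolev–Poincaré inequality says $e(x,r)\le Cr^2(G)^t_{x,r}$. So (3.1) holds $\nu$-a.e., a contradiction.

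**Step 2.** *A point satisfying (3.1) is not in $\Sigma$.*

Let the point be $0$. Since $e(r)\le C\int_r^{2r}e(\rho)\,d\rho/\rho$, the function $e$ is bounded. Summing over dyadic scales gives $(|Du|^2)_r\le C\log^2r$ for small $r$.

Let $\zeta_0(x)=\exp(-1/(1-|x|^2))$ in $B_1$, extended by zero, and put $\zeta=\zeta_0(\cdot/r)$. Then $D(\zeta_0^2)=-x\psi$, where $\psi$ is smooth, positive in $B_1$ and zero outside.

Subtract from $u$ an affine function with gradient $(Du)_r$ and integrate by parts twice. This gives

$$\int\zeta^2Lu\cdot\Delta u\ge2\sum_k\int\zeta^2A_0D\partial_ku\cdot D\partial_ku-C\int\zeta|D\zeta||Du-(Du)_r||D^2u|,$$

and hence

$$\int\zeta^2Lu\cdot\Delta u\ge\lambda\int\zeta^2|D^2u|^2-Cr^{n-2}e(r).$$

Next use (2.7). When $A$ is not constant, use also the Hölder continuity of $u$, and (2.5) with $z=\zeta Du$. For some $\alpha\in(0,1)$ we obtain

$$\int\zeta^2|\mathcal R|^2\le Cr^{2\alpha}\int\zeta^2|D^2u|^2+Cr^{n-2+2\alpha}\log^2r.$$

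Put $M(r)=r^{-n}\int p\,\psi(x/r)\,dx$. For small $r$, (2.6) and the last two estimates give

$$rM'(r)=r^{2-n}\int p\,\Delta(\zeta^2)\ge-Ce(r)-Cr^\alpha.$$

By (3.1), $M(r)$ is bounded above as $r\to0$. Since $p\ge0$, so is $(p)_r$. Lemma 2.4 completes the proof. ∎

## 4. Proof of Theorem 2

### A weighted inequality

**Lemma 4.1.** *Let $n\ge3$ and $L=\sigma^{\alpha\beta}\partial_\alpha\partial_\beta$. Suppose that the real symmetric matrices $\sigma(\xi)=\sigma^{\alpha\beta}\xi_\alpha\xi_\beta$ satisfy $I\le\sigma(\xi)\le\Lambda I$ for $|\xi|=1$. Then for $z\in C_c^\infty(\mathbb R^n;\mathbb R^q)$,*

$$\int\frac{Lz\cdot\Delta z}{|x|^{n-2}}\ge\frac{n^2-(n-2)^2\Lambda}{4(n-1)}\int\frac{|\Delta z|^2}{|x|^{n-2}}.$$

*Proof.* The Fourier transform of $|x|^{2-n}$ is a positive multiple of $|\xi|^{-2}$. Put $Z(s,\omega)=e^{(n-1)s}\widehat{\Delta z}(e^s\omega)$, which lies in $L^2(\mathbb R\times S^{n-1})$. Up to a common positive factor, the two integrals are $\operatorname{Re}\langle\sigma Z,\mathcal KZ\rangle$ and $\langle Z,\mathcal KZ\rangle$, where $\mathcal K$ has the integrable kernel

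$$\big(2\cosh(s-s')-2\omega\cdot\omega'\big)^{-1}.$$

The Fourier transform in $s$ and spherical harmonics diagonalize $\mathcal K$. At frequency $\tau$ and degree $\ell$, its multiplier is

$$k_\ell(\tau)=c_n\left|\frac{\Gamma((\ell+1+i\tau)/2)}{\Gamma((\ell+n-1+i\tau)/2)}\right|^2,\qquad c_n>0.$$

This is classical; see [Y]. It follows by taking $a=1+i\tau$ and $a=n-1+i\tau$ in Bochner's formula

$$\widehat{|x|^{-a}Y_\ell}=i^{-\ell}\pi^{n/2}2^{n-a}\frac{\Gamma((\ell+n-a)/2)}{\Gamma((\ell+a)/2)}\,|\xi|^{a-n}Y_\ell.$$

In particular,

$$\frac{k_{\ell+2}}{k_\ell}=\frac{(\ell+1)^2+\tau^2}{(\ell+n-1)^2+\tau^2}\in\big[(n-1)^{-2},1\big].$$

Fix $\tau$, and let $G=\sum G_\ell$ be the expansion in spherical harmonics of $\mathcal K^{1/2}Z$ at that frequency. Since $\sigma$ is a homogeneous quadratic polynomial, it couples degree $\ell$ only to degrees $\ell$ and $\ell\pm2$. So the contribution of $\tau$ to $\operatorname{Re}\langle\sigma Z,\mathcal KZ\rangle$ is

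$$\mathcal Q(t)=\sum_\ell\langle\sigma G_\ell,G_\ell\rangle+2\sum_\ell t_\ell\operatorname{Re}\langle\sigma G_\ell,G_{\ell+2}\rangle,$$

where

$$t_\ell=\tfrac12\Big(\sqrt{k_\ell/k_{\ell+2}}+\sqrt{k_{\ell+2}/k_\ell}\Big)\in[1,t_*],\qquad t_*=\tfrac12\Big(n-1+\frac1{n-1}\Big).$$

If $t'$ is a sequence of signs, then $\mathcal Q(t')=\langle\sigma G',G'\rangle$ for a suitable $G'=\sum\pm G_\ell$. As $\mathcal Q$ is affine, it follows that $\|G\|^2\le\mathcal Q(t')\le\Lambda\|G\|^2$ whenever all $|t'_\ell|\le1$. We can write $t=\frac{t_*+1}2\mathbf 1-\frac{t_*-1}2t'$ with such a $t'$. Therefore

$$\mathcal Q(t)\ge\Big(\frac{t_*+1}2-\frac{t_*-1}2\Lambda\Big)\|G\|^2=\frac{n^2-(n-2)^2\Lambda}{4(n-1)}\|G\|^2.$$

Integrate in $\tau$. ∎

Let $W=W_\varepsilon$ be the Newtonian potential with $-\Delta W=\mathbf 1_{B_\varepsilon}/|B_\varepsilon|$. It is bounded and $C^{1,1}$, and it is an average of translates of $c|x|^{2-n}$. Hence Lemma 4.1 holds with weight $W$, for all compactly supported $z\in H^2$. If $z$ is also bounded, then, with $X=\int W|\Delta z|^2$,

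$$\int W|D^2z|^2\le CX,\qquad\int W|Dz|^4\le C\|z\|_\infty^2X,\qquad\int W|Dz|^2\le\Big(X\int W|z|^2\Big)^{1/2}.\tag{4.1}$$

Here $C$ does not depend on $\varepsilon$. Indeed, $|x|^{2-n}$ is an $A_2$ weight. So the Riesz transforms and the maximal operator $\mathsf M$ are bounded on the weighted $L^2$ space of each of its translates [St, Ch. V], and hence on $L^2(W)$. This gives the first bound. Together with the pointwise inequality $|Dz|^2\le C\|z\|_\infty\mathsf M|D^2z|$ of [MS], it gives the second. The third follows by integration by parts, because $\Delta W\le0$.

### Parts (a) and (b)

By Lemma 2.2, it suffices to show that $\Sigma\cap\Omega_0=\emptyset$. Let $x_0=0\in\Omega_0$. If $A$ is not constant, put $a=u(0)$; we may assume $a\in\partial K$. If $A$ is constant, take any $a\in K$.

The standing hypotheses and the sets $\Sigma,\Omega_0$ are preserved by linear changes of $x$ and of $u$. So we may assume that the operator $L$ in (2.7) satisfies Lemma 4.1 with a positive constant $c$ on the right.

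Take a cutoff $\zeta$ between $B_\rho$ and $B_{2\rho}\Subset\Omega_0$. Put $z=\zeta(u-a)$ and $X=\int W_\varepsilon|\Delta z|^2<\infty$, where $\varepsilon<\rho/2$. Below, $C_\rho$ is independent of $\varepsilon$, and $C$ is independent of both $\varepsilon$ and $\rho$.

Testing (2.6) with $\zeta^2W$ gives

$$(p)_\varepsilon+\int\zeta^2W\,Dg(u)\cdot\Delta u\le C_\rho.$$

Outside $B_\rho$, the weight $W$ is bounded uniformly in $\varepsilon$. So (2.7) and Lemma 4.1 give

$$(p)_\varepsilon+cX\le C_\rho+\int_{B_\rho}W|\mathcal R||\Delta z|.$$

By (4.1),

$$\int_{B_\rho}W|\mathcal R|^2\le C_\rho(1+\sqrt X)+C\|A'\|^2\|z\|_\infty^2X.$$

The product $\|A'\|\|z\|_\infty$ tends to $0$ with $\rho$. Fixing $\rho$ small, we obtain $(p)_\varepsilon+X\le C_\rho$.

The third bound in (4.1) and Fatou's lemma now give $\int_{B_\rho}|Du|^2|x|^{2-n}<\infty$. Both hypotheses of Lemma 2.4 hold, so $0\notin\Sigma$. ∎

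### Part (c)

Interior continuity follows from $u\in H^2_{\rm loc}$. By (a), it remains to prove continuity at $\partial\Omega$. We do not use $\kappa$ for this.

Put $\mu=Dg(u)$. Taking $v=u+\tau(u_0-u)$ in (2.1) and using Fatou's lemma gives $\int\mu\cdot(u-u_0)\le C$. By (2.2), $\mu\in L^1(\Omega)$. So the equation $Lu=\mu+b$, in which $b\in L^2$, may be tested with functions in $H^1_0\cap L^\infty$.

Flatten the boundary locally by a map $(x',x_3)\mapsto(x',x_3-\varphi(x'))$, which has Jacobian $1$. Then $z=u-u_0$ vanishes on the flat boundary and satisfies

$$\operatorname{div}(\tilde A(x)Dz)=\mu+\tilde b,$$

with $\tilde A$ smooth and positive definite and $\tilde b\in L^2$. For tangential difference quotients, the monotonicity of $Dg$ gives

$$\int\mu\cdot\nabla^{-h}(\zeta^2\nabla^hz)=-\int\zeta^2\,\nabla^h\mu\cdot\nabla^hu-\int\mu\cdot\nabla^{-h}(\zeta^2\nabla^hu_0)\le C\|\mu\|_{L^1}.$$

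The usual difference-quotient estimate now shows that $Z=\zeta z$ satisfies $Z,\partial_1Z,\partial_2Z\in H^1(\mathbb R^3_+)$.

Let $\hat Z(\xi,x_3)$ be the Fourier transform in $x'$. Since $\sup_{x_3}|\hat Z|^2\le2\|\hat Z\|_{L^2_{x_3}}\|\partial_3\hat Z\|_{L^2_{x_3}}$, we have

$$\int_{\mathbb R^2}(1+|\xi|)^3\sup_{x_3}|\hat Z|^2\,d\xi\le2\big\|(1+|\xi|)^2\hat Z\big\|_2\,\big\|(1+|\xi|)\partial_3\hat Z\big\|_2<\infty.$$

As $(1+|\xi|)^{-3}$ is integrable on $\mathbb R^2$, it follows that $\sup_{x_3}|\hat Z|\in L^1(\mathbb R^2)$. By dominated convergence, $Z$ is continuous on the closed half-space. ∎

## 5. Proof of Corollary 3

For $Y$ symmetric and traceless,

$$A(Q)(Y\otimes\xi)\cdot(Y\otimes\xi)=a(\xi)|Y|^2+(L_2+L_3)|Y\xi|^2,$$

where $a(\xi)=L_1|\xi|^2+L_4Q\xi\cdot\xi\ge L_1'|\xi|^2$. Also $0\le|Y\xi|^2\le\frac23|Y|^2|\xi|^2$. Put $d=1+\frac23(L_2+L_3)/L_1'$. Condition (1.2) says exactly that $\frac19<d<9$, and $\kappa(A(Q))\le\max(d,1/d)$. Cases 1 and 2 follow from Theorem 2.

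In case 3, it suffices by Lemma 2.2 and Theorem 2(b) to show that $|DQ|^2/|x-x_0|$ is integrable near each $x_0\in\Omega$.

Discard the null Lagrangian $L_2(I_2-I_3)$, and put $a=L_1I+L_4Q(x)$. Let $\eta\ge0$ be bounded and in $H^1_0(B_\rho(x_0))$. Taking $v=(1-\tau\eta)Q$ in (2.1) gives

$$\int aD|Q|^2\cdot D\eta+\int\eta\,(2L_1I+3L_4Q)_{\alpha\beta}\,\partial_\alpha Q\cdot\partial_\beta Q\le C\int\eta(1+|DQ|).$$

The matrix $2L_1I+3L_4Q$ is uniformly positive definite, because $-L_1<L_4<2L_1$.

Choose $\eta$ to solve $-\operatorname{div}(aD\eta)=\mathbf 1_{B_\varepsilon(x_0)}/|B_\varepsilon|$. Let $h$ be the $a$-harmonic function with the boundary values of $|Q|^2$. The first integral equals $(|Q|^2-h)_{x_0,\varepsilon}$, which is at least $-1$ by the maximum principle.

The Green function of $-\operatorname{div}(aD\,\cdot)$ is at most $C/|x-y|$, and at least $c/|x-y|$ near the pole [LSW]. The upper bound gives $\int\eta\le C$, and hence $\int\eta|DQ|^2\le C$. Letting $\varepsilon\to0$ and using the lower bound gives the required integrability. ∎

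## 6. Proof of Theorem 4

**The potential.** Let $\langle\cdot\rangle$ denote the mean over $S^2$. Let $\mathcal P$ be the $15$-dimensional space spanned by the spherical harmonics of degrees $0,2,4$, with inner product $\langle vw\rangle$. Put

$$K=\{v\in\mathcal P:\ v>0\text{ on }S^2,\ \langle v\rangle<3\},\qquad f(v)=\log\langle1/v\rangle+\chi(\langle v\rangle).$$

Here $\chi$ is smooth and convex on $(-\infty,3)$, vanishes on $(-\infty,2]$, and tends to $\infty$ at $3$.

The set $K$ is bounded, open and convex. The function $f$ is convex, since an average of log-convex functions is log-convex. If a smooth $v\ge0$ vanishes somewhere on $S^2$, then $\langle1/v\rangle=\infty$. So $f\to\infty$ at $\partial K$, by Fatou's lemma.

**The map.** For small $\varepsilon>0$, define $u(x)=rU(\omega)$, where $U(\omega)\in\mathcal P$ is the function

$$U(\omega)(y)=\varepsilon+\big(1-(\omega\cdot y)^2\big)^2.$$

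Then $u$ is Lipschitz, it is smooth and $K$-valued on $\overline B_1\setminus\{0\}$, and $u(0)=0\in\partial K$. Also $f(u)=-\log r+\text{const}$ is integrable.

Let $P_\ell$ be the Legendre polynomials, and let $Y_\ell(\omega)\in\mathcal P$ be the function $y\mapsto\sqrt{2\ell+1}\,P_\ell(\omega\cdot y)$. Then $Y_\ell(\omega)\cdot Y_\ell(\omega')=P_\ell(\omega\cdot\omega')$. Since

$$(1-t^2)^2=\tfrac8{15}-\tfrac{16}{21}P_2(t)+\tfrac8{35}P_4(t),$$

we have $U=\sum_{\ell=0,2,4}u_\ell Y_\ell$ with all $u_\ell\ne0$. By homogeneity and rotation invariance,

$$Df(u)=r^{-1}\sum_\ell m_\ell u_\ell^{-1}Y_\ell(\omega)$$

for some numbers $m_\ell$. They are determined by

$$\sum_\ell m_\ell P_\ell(\omega\cdot\omega')=Df(U(\omega))\cdot U(\omega')=-c_\varepsilon\int U(\omega')\,d\pi_\varepsilon.$$

Here $c_\varepsilon>0$, and $\pi_\varepsilon$ is the probability measure with density proportional to $U(\omega)^{-2}$. As $\varepsilon\to0$ it concentrates at $\pm\omega$. Hence $c_\varepsilon^{-1}(m_0,m_2,m_4)\to(-\frac8{15},\frac{16}{21},-\frac8{35})$, and $c_\varepsilon^{-1}(m_0-8m_2-64m_4)\to8$. Fix $\varepsilon$ so that

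$$m_0-8m_2-64m_4>0.\tag{6.1}$$

**The tensor.** Define $0$-homogeneous fields with values in $\mathcal P\otimes\mathbb R^3$ by

$$X_\ell^-=\ell\,Y_\ell\otimes\omega+\nabla_SY_\ell,\qquad X_\ell^+=(\ell+1)Y_\ell\otimes\omega-\nabla_SY_\ell.$$

On $S^2$ they equal $D(r^\ell Y_\ell)$ and $-D(r^{-\ell-1}Y_\ell)$. So the entries of $X_\ell^\pm$ are spherical harmonics of degree $\ell\pm1$, and $X_0^-=0$. Direct computation gives

$$|X_\ell^-|^2=\ell(2\ell+1),\qquad|X_\ell^+|^2=(\ell+1)(2\ell+1),$$

$$r\operatorname{div}X_\ell^-=\ell(1-\ell)Y_\ell,\qquad r\operatorname{div}X_\ell^+=(\ell+1)(\ell+2)Y_\ell,$$

$$Du=\sum_\ell u_\ell\,\frac{(\ell+2)X_\ell^-+(1-\ell)X_\ell^+}{2\ell+1}.$$

For any two of these fields, $X(\omega)\cdot X'(\omega')$ depends only on $\omega\cdot\omega'$. It therefore vanishes if their entries have different degrees. It also vanishes if their indices $\ell$ differ. For $X=X'$ with entries of degree $j$, it equals $|X|^2P_j(\omega\cdot\omega')$.

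Thus the values of the five nonzero fields span mutually orthogonal subspaces. Moreover, for $\ell=0,2$, a fixed linear isometry takes $X_\ell^+(\omega)/|X_\ell^+|$ to $X^-_{\ell+2}(\omega)/|X_{\ell+2}^-|$ for all $\omega$. Group the subspaces into three blocks: $(X_0^+,X_2^-)$, $(X_2^+,X_4^-)$ and $(X_4^+)$.

We seek a stress of the form

$$S=\sum_\ell u_\ell^{-1}\Big(\frac{s_\ell^-}\ell X_\ell^-+\frac{s_\ell^+}{\ell+1}X_\ell^+\Big),$$

omitting the first term for $\ell=0$. The equation $\operatorname{div}S=Df(u)$ reads

$$m_0=2s_0^+,\qquad m_2=-s_2^-+4s_2^+,\qquad m_4=-3s_4^-+6s_4^+.$$

The three blocks contribute to $S\cdot Du$ the amounts

$$e_1=s_0^++4s_2^-,\qquad e_2=-s_2^++6s_4^-,\qquad e_3=-3s_4^+.$$

These satisfy

$$2e_1+32e_2+128e_3=m_0-8m_2-64m_4.$$

Prescribe $e_1=e_2=\delta>0$, and solve successively for $s_0^+,s_2^-,s_2^+,s_4^-,s_4^+$. By (6.1), $e_3>0$ when $\delta$ is small.

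Each of the first two blocks is isometric to $\mathbb R^2\otimes E$ for some Euclidean space $E$. There the components of $Du$ and $S$ are $y\otimes X(\omega)$ and $y'\otimes X(\omega)$, with constant vectors $y,y'\in\mathbb R^2$ satisfying $y\cdot y'>0$. So some symmetric positive definite $2\times2$ matrix maps $y$ to $y'$. In the third block, $S$ is a positive multiple of $Du$. Using the identity on the orthogonal complement, we obtain a constant symmetric positive definite $A$ with $S=2A\,Du$.

Since $S$ is bounded and $Df(u)\in L^2$, the equation $\operatorname{div}(2A\,Du)=Df(u)$ holds weakly across the origin. By convexity, $J[v]-J[u]\ge\int AD(v-u)\cdot D(v-u)$ for every competitor $v$. So $u$ is the unique minimizer. ∎

## 7. Proof of Theorem 5

We work with $U=Q+I/3$, which takes values in

$$\mathcal C=\{U=U^T\ge0,\ \operatorname{tr}U=1\}.$$

Let $\lambda_1\le\lambda_2\le\lambda_3$ be its eigenvalues. Put $\mathcal N=\{\nu\otimes\nu:|\nu|=1\}=\{\lambda_2=0\}$, and let $U_*=\omega\otimes\omega$ be the hedgehog. The elastic density is

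$$G(U,DU)=|DU|^2+2T+N\,U_{\alpha\beta}\,\partial_\alpha U\cdot\partial_\beta U,\qquad T=I_1-\tfrac12I_2-I_3=|\operatorname{sym}\operatorname{curl}U|^2.$$

An *entire minimizer* is a map in $H^1_{\rm loc}(\mathbb R^3;\mathcal C)$ that minimizes $\int G$ on every ball among $\mathcal C$-valued maps with the same trace.

We first calibrate the hedgehog. We then prove a Liouville theorem for entire minimizers close to it, and deduce that its singularity survives when the potential is added.

For a unit vector field $\nu$, put $\mathcal L(\nu)=(\operatorname{div}\nu)^2-\operatorname{tr}((D\nu)^2)$. This is a null Lagrangian. For $U=\nu\otimes\nu$, direct computation gives

$$|DU|^2=2|D\nu|^2,\qquad I_2-I_3=\mathcal L(\nu),\qquad2T=|D\nu|^2-\mathcal L(\nu)+3(\nu\cdot\operatorname{curl}\nu)^2.\tag{7.1}$$

At a point where $\nu=e_3$, we have $\mathcal L(\nu)=2(\partial_1\nu_1\partial_2\nu_2-\partial_1\nu_2\partial_2\nu_1)$ and

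$$|D\nu|^2-\mathcal L(\nu)=(\partial_1\nu_1-\partial_2\nu_2)^2+(\partial_1\nu_2+\partial_2\nu_1)^2+|\partial_3\nu|^2.\tag{7.2}$$

### 7.1 A calibration

Fix a smooth map $\pi$ from symmetric matrices to symmetric matrices that equals the top eigenprojection near $\mathcal C\cap\{\lambda_2\le\frac15\}$. This is possible because $\lambda_3-\lambda_2\ge1-3\lambda_2$.

Let $\Phi$ be $2(I_2-I_3)$ evaluated on $\pi(U)$. It is a linear combination of $2\times2$ minors of $D(\pi(U))$, so its integral over a ball depends only on the trace of $U$. Put

$$\mathcal D=G-\Phi.$$

**Lemma 7.1.** *For $N$ large, $\mathcal D\ge2T+\lambda_2|DU|^2$ pointwise. A $\mathcal C$-valued $H^1$ map on a ball has $\mathcal D=0$ a.e. if and only if it is constant or a translate of $U_*$.*

*Proof.* Work in an eigenbasis of $U$ at the given point. There

$$G-2T=\sum_\alpha(1+N\lambda_\alpha)|\partial_\alpha U|^2.$$

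Suppose $\lambda_2\le\frac15$. Then $\pi(U)=\nu\otimes\nu$, with $\partial_\alpha\nu_i=\partial_\alpha U_{i3}/(\lambda_3-\lambda_i)$ for $i=1,2$. Hence

$$\Phi\le4|\partial_1\nu||\partial_2\nu|\le\frac{2|\partial_1U||\partial_2U|}{(1-3\lambda_2)^2}\le(1-\lambda_2)|\partial_1U|^2+(1+C\lambda_2)|\partial_2U|^2.$$

Suppose instead $\frac15<\lambda_2\le\frac12$. Since $\Phi$ is a combination of minors,

$$\Phi\le C\sum_{\alpha<\beta}|\partial_\alpha U||\partial_\beta U|\le\tfrac12|\partial_1U|^2+C'\big(|\partial_2U|^2+|\partial_3U|^2\big).$$

In both cases the inequality follows for large $N$. By (7.1), $U_*$ has $G=\Phi=4/r^2$, so $\mathcal D=0$ for it and its translates.

Conversely, let $\mathcal D=0$ a.e. Then $\lambda_2|DU|=0$, so $\lambda_2^2$ has zero gradient. Either $U$ is constant or $\lambda_2\equiv0$.

In the latter case $U=\nu\otimes\nu$ with $\nu\in H^1$, since $H^1$ line fields on a ball are orientable [BZ]. From $T=0$, (7.1) and (7.2), we get

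$$D\nu=\mu\Pi,\qquad\Pi=I-\nu\otimes\nu,$$

for a scalar function $\mu$, and also $|D\nu|^2=\mathcal L(\nu)$. By (7.2), $\nu$ minimizes the Dirichlet energy among unit fields, as in [L]. So it is smooth off a discrete set [SU].

On the connected regular set, equality of mixed derivatives gives $y_k\Pi_{ij}=y_j\Pi_{ik}$, where $y=D\mu+\mu^2\nu$. As $\Pi$ has rank two, $y=0$. So either $\mu\equiv0$, or $\mu$ never vanishes and $D(\nu/\mu)=I$. Thus $\nu$ is constant or equals $\pm(x-z)/|x-z|$ for some $z$. ∎

Fix such an $N\ge7$. Lemma 7.1 shows in particular that $U_*$ is an entire minimizer.

### 7.2 A Liouville theorem

For a $\mathcal C$-valued map $U$, put

$$V=U-U_*,\qquad t=1-U\omega\cdot\omega\ge0,\qquad h(R)=\Big(R^{-3}\int_{B_{2R}\setminus B_R}|V|^2\Big)^{1/2}.$$

The $\omega^\perp\times\omega^\perp$ block of $V$ is nonnegative with trace $t$. So the component of $V$ normal to $\mathcal N$ at $U_*$ has norm at most $2t$.

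**Lemma 7.2.** *There is $\eta>0$ such that an entire minimizer with $h(R)\le\eta$ for all $R\ge1$ is a translate of $U_*$.*

*Proof.* **Step 1: a Caccioppoli inequality.** The hedgehog satisfies

$$\partial_rU_*=0,\quad\operatorname{sym}\operatorname{curl}U_*=0,\quad\Delta U_*=-\frac6{r^2}\Big(U_*-\frac I3\Big),\quad\partial_\alpha U_*\cdot\partial_\beta U_*=\frac2{r^2}(I-U_*)_{\alpha\beta}.$$

Expanding gives $G(U,DU)=|DU_*|^2+2\partial_\alpha(V\cdot\partial_\alpha U_*)+e(V)$, where

$$e(V)=\frac{(2N-12)\,t}{r^2}+G(U,DV)+2N\,V_{\alpha\beta}\,\partial_\alpha U_*\cdot\partial_\beta V.$$

On compact subsets of $\mathbb R^3\setminus\{0\}$,

$$c(|DV|^2+t)-C|V|^2\le e(V)\le C(|DV|^2+t+|V|^2).$$

Compare $U$ with $U_*+(1-\zeta)V$ and fill the hole, as in Lemma 2.1. For annuli $\mathcal A'\Subset\mathcal A\Subset\mathbb R^3\setminus\{0\}$ centred at $0$, this gives

$$\int_{\mathcal A'}|DV|^2+t\le C\int_{\mathcal A}|V|^2.\tag{7.3}$$

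**Step 2: linearization.** We claim that there are $\eta$ and $j_0$ such that every entire minimizer with $h(2^j)\le\eta$ for $|j|\le j_0$ satisfies

$$h(1)\le\frac12\max_{|j|\le j_0}\frac{h(2^j)}{1+2^{-3j/4}}.\tag{7.4}$$

If not, take counterexamples $U_k$ with $\eta=1/k$ and $j_0=k$. Let $\varepsilon_k$ be the corresponding maximum, so that $0<\varepsilon_k\le1/k$.

By (7.3), a subsequence of $V_k/\varepsilon_k$ converges on $\mathbb R^3\setminus\{0\}$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limit is nonzero because $h_k(1)>\varepsilon_k/2$. Also $t_k/\varepsilon_k\to0$ in $L^1_{\rm loc}$. So the limit is $v\otimes\omega+\omega\otimes v$, where $v\perp\omega$, $v\not\equiv0$, and

$$R^{-3}\int_{B_{2R}\setminus B_R}|v|^2\le(1+R^{-3/4})^2\qquad(R=2^j,\ j\in\mathbb Z).\tag{7.5}$$

Each $U_k$, and also $U_*$, is stationary under two kinds of variation that preserve $\mathcal C$:

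- rotations $e^{\tau Z}Ue^{-\tau Z}$, with $Z\in C_c^\infty(\mathbb R^3\setminus\{0\})$ skew-symmetric;
- inner variations $U(x+\tau\chi(x)a)$, with $a\in\mathbb R^3$ and $\chi\in C_c^\infty(\mathbb R^3)$ equal to $1$ on $B_2$.

The second kind gives

$$\int\Theta_a\cdot D\chi=0,\qquad\Theta_a^\alpha=G_{P_\alpha}\cdot\partial_aU-Ga_\alpha.$$

In both stationarity identities, the integrand is supported in a compact subset of $\mathbb R^3\setminus\{0\}$. It is polynomial in $(U,DU)$ and of degree at most two in $DU$. Its first-order Taylor expansion at $U_*$ therefore has error $O(|V_k|^2+|DV_k|^2)$, whose integral is $O(\varepsilon_k^2)$. Hence the limit satisfies both linearized identities.

The limit is tangent to $\mathcal N$, and both kinds of variation preserve $\mathcal N$. So these identities are the linearizations, at $\nu=\omega$ in the direction $v$, of the same identities for the director energy

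$$G(\nu\otimes\nu)=3|D\nu|^2+3(\nu\cdot\operatorname{curl}\nu)^2+2N|(\nu\cdot D)\nu|^2-\mathcal L(\nu).$$

Insert $\nu=(\omega+\tau w)/|\omega+\tau w|$, with $w\perp\omega$ compactly supported away from $0$. The coefficient of $\tau^2$ in the energy is

$$\int3\Big(|Dw|^2-\frac{2|w|^2}{r^2}\Big)+3(\omega\cdot\operatorname{curl}w)^2+2N\Big|\partial_rw+\frac wr\Big|^2dx.$$

Integrate by parts in $r$, and use $\int_{S^2}|\nabla_Sw|^2=\int_{S^2}(\operatorname{div}_Sw)^2+(\operatorname{curl}_Sw)^2$, where $\nabla_S$ acts componentwise. The coefficient becomes

$$\int\mathcal Jw\cdot w:=\int(3+2N)|\partial_rw|^2+\frac{3(\operatorname{div}_Sw)^2+6(\operatorname{curl}_Sw)^2-6|w|^2}{r^2}\,dx,$$

which defines the symmetric Jacobi operator $\mathcal J$. Since $Z\omega$ is an arbitrary tangent test field, the first linearized identity says $\mathcal Jv=0$.

Expand $v$ in the fields $\nabla_SY$ and $\omega\times\nabla_SY$, where $Y$ runs over spherical harmonics of degree $\ell\ge1$. Each coefficient $c(r)$ solves

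$$(3+2N)(r^2c')'=\mu c,$$

with $\mu=3\ell(\ell+1)-6$ for the first family and $\mu=6\ell(\ell+1)-6$ for the second.

If $\mu>0$, the solutions are spanned by powers $r^{\gamma_\pm}$ with $\gamma_+>0$ and $\gamma_-<-1$. These are excluded by (7.5). The only case with $\mu=0$ is $\nabla_SY$ with $\ell=1$, and there (7.5) excludes $1/r$. Therefore

$$v=a-(a\cdot\omega)\omega\qquad\text{for some }a\ne0.$$

We rule this out using the second identity, with the same $a$. For smooth $\nu$, $-\operatorname{div}\Theta_a$ is the Euler–Lagrange expression paired with $\partial_a\nu$. Linearize this at the solution $\omega$, and use $\partial_a\omega=v/r$. For every smooth tangent field $w$ on $\mathbb R^3\setminus\{0\}$, the linearization $\dot\Theta_a[w]$ satisfies

$$\operatorname{div}\dot\Theta_a[w]=-2\,\mathcal Jw\cdot v/r.$$

Take $w=\psi(r)v$, where $\psi=0$ near $0$ and $\psi=1$ for $r\ge1$. Then $w=v$ on $\operatorname{supp}D\chi$, and $\mathcal Jw=-(3+2N)r^{-2}(r^2\psi')'v$. So

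$$0=\int\dot\Theta_a[w]\cdot D\chi=-2(3+2N)\int_{S^2}|v|^2\int_0^\infty\frac{(r^2\psi')'}r\,dr=-2(3+2N)\int_{S^2}|v|^2.$$

This contradiction proves (7.4).

**Step 3: decay.** Let $U$ be as in the lemma. For $\delta>0$, put

$$S=\sup_{j\ge0}\frac{h(2^j)}{2^{-3j/4}+\delta}<\infty.$$

For $i\ge j_0$, applying (7.4) to $U(2^i\cdot)$ gives $h(2^i)\le\frac12S(2^{-3i/4}+\delta)$. Hence $S\le2^{j_0}\eta$. Letting $\delta\to0$, we obtain $h(R)\le CR^{-3/4}$ for $R\ge1$.

**Step 4: conclusion.** The function $\mathcal D(U,P)$ is smooth in $U$, quadratic in $P$, nonnegative for $U\in\mathcal C$, and zero at $(U_*,DU_*)$. So at that point its derivatives in $P$, and in the directions tangent to $\mathcal N$, vanish. By Taylor's formula and scaling,

$$\mathcal D(U,DU)\le C\big(|DV|^2+(t+|V|^2)/r^2\big)$$

for every $\mathcal C$-valued map.

Compare $U$ with $U_*+(1-\zeta)V$, where $\zeta$ is a cutoff between $B_R$ and $B_{2R}$. The integral of $\Phi$ is unchanged. Using (7.3) at scale $R$ and Step 3, we get

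$$\int_{B_{2R}}\mathcal D(U,DU)\le C\int_{B_{2R}\setminus B_R}|DV|^2+\frac{t+|V|^2}{R^2}\le CR^{-1/2}.$$

Thus $\mathcal D\equiv0$. Since $h(R)\to0$, $U$ is not constant, and Lemma 7.1 finishes the proof. ∎

Decrease $\eta$ so that every constant map has $h>\eta$. Then a nontrivial translate of $U_*$ has $h(R)>\eta$ for small $R$. Consequently:

$$\text{an entire minimizer with }h(R)\le\eta\text{ for all }R>0\text{ equals }U_*.\tag{7.6}$$

### 7.3 Persistence of the singularity

We regard $f$ and $g$ as functions of $U$.

**Lemma 7.3.** *Let $U_k$ minimize $\int G+\delta_kf$ on domains exhausting $\mathbb R^3$, where $0<\delta_k\to0$. Then a subsequence converges in $L^2_{\rm loc}$ to an entire minimizer.*

*Proof.* By Lemma 2.1, $DU_k$ is locally bounded in $L^{2s}$ for some $s>1$. Pass to a limit $U$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$.

Let $\tilde U$ be a competitor equal to $U$ outside $B_R$. Put $\tilde U_k=(1-\tau_k)\tilde U+\tau_kI/3$, where $\tau_k\to0$ so slowly that $\delta_k\sup g(\tilde U_k)\to0$. Compare $U_k$ with $\zeta\tilde U_k+(1-\zeta)U_k$, where $\zeta$ is a cutoff between $B_R$ and $B_{R'}$.

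Since $g$ is convex and nonnegative, the potential energy increases by at most $o(1)$. By weak lower semicontinuity,

$$\int_{B_R}G(U,DU)\le\int_{B_R}G(\tilde U,D\tilde U)+C\limsup_k\int_{B_{R'}\setminus B_R}|DU_k|^2+|DU|^2.$$

The last term tends to $0$ as $R'\downarrow R$, by the $L^{2s}$ bound. ∎

*Proof of Theorem 5.* Suppose the theorem fails. Rescaling $B_R$ to $B_1$ multiplies the potential by $R^2$. So there are $s_k\uparrow1$ and minimizers $U_k$ of $\int_{B_1}G+\delta_kf$, with the boundary values of

$$U_k^0=s_kU_*+(1-s_k)I/3,$$

none of which has a point $x_0$ as in the theorem. We may choose $\delta_k$ as small as we please, so we assume $\delta_k(1+\sup|f(U_k^0)|)\to0$.

Comparison with $U_k^0$ gives $\limsup\int_{B_1}G(U_k)\le\int_{B_1}G(U_*)$. Every weak limit therefore has the trace of $U_*$ and satisfies $\int_{B_1}\mathcal D\le0$. By Lemma 7.1, $U_k\to U_*$ in $L^2(B_1)$.

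Let $h_k(y,R)$ be the quantity $h(R)$ for the map $U_k(y+\cdot)$. Let $\rho_k$ be the infimum of those $\rho\in(0,\frac14]$ for which some $y\in\overline B_{1/4}$ satisfies

$$h_k(y,R)\le\eta\qquad\text{for all }R\in[\rho,\tfrac14].$$

Then $\rho_k\to0$. By compactness there is $y_k\in\overline B_{1/4}$ with $h_k(y_k,R)\le\eta$ for all positive $R\in[\rho_k,\frac14]$. If $y$ is a limit point of $y_k$, then $U_*(y+\cdot)$ has $h\le\eta$ at all small scales. Hence $y_k\to0$.

We claim that $\rho_k=0$ for large $k$. Otherwise pass to a subsequence with $\rho_k>0$. By Lemmas 7.3 and 7.2, we may assume that $U_k(y_k+\rho_k\,\cdot)\to U_*(\cdot-z)$ for some $z$. Put $y_k'=y_k+\rho_kz$, which tends to $0$. By the definition of $\rho_k$, there are $R_k\in[\rho_k/2,\frac14]$ with

$$h_k(y_k',R_k)>\eta.\tag{7.7}$$

Since $U_k(y_k'+\rho_k\,\cdot)\to U_*$, we must have $R_k/\rho_k\to\infty$. Since $U_k(y_k'+\cdot)\to U_*$, we must have $R_k\to0$.

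So every limit of $U_k(y_k+R_k\,\cdot)$ is an entire minimizer with $h\le\eta$ at all scales, and it equals $U_*$ by (7.6). As $(y_k'-y_k)/R_k\to0$, we get $h_k(y_k',R_k)\to0$. This contradicts (7.7) and proves the claim.

Now fix $k$ with $\rho_k=0$. By Lemma 7.3 and (7.6), every sequence $\rho\to0$ has a subsequence along which $U_k(y_k+\rho\,\cdot)\to U_*$ in $L^2_{\rm loc}$. So $y_k$ is a point of the kind that $U_k$ was assumed not to have. This contradiction proves the theorem. ∎
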